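\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\hW}{\hat{\mathcal W}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\res}{\operatorname{res}_x}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\noindent{\Large\bf The Kernel and the Range of the Treves Residue Map.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Treves described the first integrals of the KdV hierarchy as the kernel of a residue map. We find the range of this map: it is cut out by a second residue test and by vanishing on the Lam\'e potentials. For the Drinfeld--Sokolov hierarchy of any affine Kac--Moody algebra, at any vertex, we prove the Treves criterion and show that the range has an explicit complement in the space defined by the second test.
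\end{abstract}

{\bf 1.} The Hamiltonian densities of the KdV hierarchy can be read off from the formal solution of the Riccati equation
$$\chi'+\chi^2+u=\kappa^2,\qquad \chi=\kappa+\sum_{k\ge1}\chi_k[u]\,\kappa^{-k}.\eqno(1.1)$$
They are the $\chi_k$ with odd $k$. Up to nonzero factors and exact derivatives, these are the polynomials $R_{(k+1)/2}$ of [2]. Treves [1] proved, and Dickey [2] reproved more briefly, that a differential polynomial $P[u]$ is a linear combination of $1$, of these densities and of an exact derivative if and only if $\res P[u]=0$ for all series
$$u=-\frac2{x^2}+a_0+\sum_{n\ge2}a_nx^n.\eqno(1.2)$$
Here $\res$ is the coefficient of $x^{-1}$.

For an arbitrary $P$, the residue is a polynomial in $a_0,a_2,a_3,\dots$. So Treves' theorem gives the kernel of a linear map. Our first result gives the range.

{\bf Theorem 1.} {\it A polynomial $F(a_0,a_2,a_3,\dots)$ is the residue of a differential polynomial on the series (1.2) if and only if it passes the following two tests.

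(i) For an arbitrary series $\psi=x+\sum_{n\ge3}\psi_nx^n$, define Laurent series $a_n(x)$ by
$$-\frac{\psi''(x+y)}{\psi(x+y)}+2\,\p_y^2\log\int_x^{x+y}\psi^2=-\frac2{y^2}+a_0(x)+\sum_{n\ge2}a_n(x)y^n.\eqno(1.3)$$
Then $\res\psi^2F(a_0(x),a_2(x),\dots)=0$.

(ii) $F$ vanishes on the coefficients of every Lam\'e potential $u=a-2\wp(x;g_2,g_3)$.}

We deduce this from a theorem on all Drinfeld--Sokolov hierarchies. Let $\fg$ be an affine Kac--Moody algebra, twisted or not, with simple roots $\al_0,\dots,\al_r$ and Cartan matrix $A_{ij}=\al_j(\al_i^\vee)$. Let $\fh$ be the span of the coroots modulo the center, so that $\dim\fh=r$. Let $\cA$ be the algebra of complex differential polynomials in an $\fh$-valued field $\phi$, graded by giving $\phi^{(n)}$ the weight $n+1$. For $\be$ in the root lattice put $\p_\be=\p+\be(\phi)$, and write $\p_i$ for $\p_{\al_i}$. The {\it screening operators} are the derivations of $\cA$ defined by
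$$Q_i\,\phi^{(n)}=-\al_i^\vee\,\p_i^{\,n}(1),\qquad i=0,\dots,r.$$

Fix a vertex $c$ and put $\cW=\bigcap_{j\ne c}\ker Q_j$. This is the algebra of differential polynomials in the $r$ unknowns of the hierarchy attached to $(\fg,c)$, embedded in $\cA$ by the Miura transformation [6], [8], [9]. It contains the Hamiltonian densities $H_k$, of weight $k+1$. The index $k$ runs over the set $E$ of positive exponents of $\fg$. A double exponent gives two indices, which we order arbitrarily.

The {\it trial series} of type $i$ form the set
$$\cT_i=\Big\{\phi=-\frac{\al_i^\vee}x+\sum_{n\ge0}\phi_nx^n:\ \phi_n\in\fh,\ \al_i(\phi_0)=0\Big\}.\eqno(1.4)$$
For $\phi$ in $\fh[[x]]$ or in $\cT_i$, let $\rho_\be$ be the Laurent series with leading coefficient $1$ that solves $\rho_\be'=\be(\phi)\rho_\be$. Write $\rho_i$ for $\rho_{\al_i}$. For $\phi\in\fh[[x]]$ put
$$h_i=\int_0^x\rho_i,\qquad B_i\phi=\phi-\al_i^\vee\,h_i'/h_i.$$
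By Lemma 1 below, the B\"acklund transformation $B_i$ maps $\fh[[x]]$ onto $\cT_i$.

Let $\cC$ be the algebra of functions on $\cT_c$ generated by the Laurent coefficients of $P[\phi]$, $P\in\cW$. For $F\in\cC$, the value $F(B_c\phi)$ is a polynomial in the Taylor coefficients of $\phi$. Hence there is a unique $F^\sharp\in\cA$ with
$$F(B_c\phi)=F^\sharp[\phi]\big|_{x=0}\qquad(\phi\in\fh[[x]]),$$
and $F^\sharp$ determines $F$.

{\bf Theorem 2.} {\it (a) A polynomial $P\in\cW$ has zero residue on all series of $\cT_c$ if and only if $P={\rm const}+\sum_k\la_kH_k+\p S$ with $\la_k\in\C$ and $S\in\cW$.

(b) A function $F\in\cC$ can be written as a finite sum
$$F=\res\Big(P+\sum_k\la_k\,xH_k+\sum_{k<l}\la_{kl}\,H_k\,\p^{-1}H_l\Big),\qquad P\in\cW,\quad\la_k,\la_{kl}\in\C,\eqno(1.5)$$
if and only if
$$\res\rho_c\,F^\sharp[\phi]=0\quad\text{for all }\phi\in\cT_j\text{ and all neighbors $j$ of $c$ in the Dynkin diagram.}\eqno(1.6)$$
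The constants $\la_k,\la_{kl}$ are uniquely determined by $F$. Thus $F$ is the residue of a differential polynomial exactly when (1.6) holds and these constants vanish.}

By (a), the series $H_l[\phi]$ has a Laurent primitive $\p^{-1}H_l$, and the choice of the primitive does not affect (1.5). For KdV, (1.6) is test (i), and test (ii) detects the constants. For general $\fg$ we give no analogue of test (ii).

{\it Examples.} Let $r=1$, let $j$ be the vertex other than $c$, and put $n=-A_{cj}$ and $v=-\al_j(\phi)/2$. Then $\cW$ is generated by $u=-v'-v^2$ and its derivatives. On $\cT_c$ we have $v=-n/(2x)+\sum_{k\ge1}v_kx^k$ with arbitrary $v_k$, so that
$$u=-\frac{n(n+2)}{4x^2}+\sum_{k\ge0}a_kx^k,\qquad a_{k-1}=(n-k)v_k-\sum_{p+q=k-1}v_pv_q.$$
All the $a_k$ are arbitrary except $a_{n-1}$. For $\fg=A_1^{(1)}$ we have $n=2$ and obtain the series (1.2), so (a) contains Treves' theorem. For the two vertices of $A_2^{(2)}$ we have $n=4$ and $n=1$. They give necessary and sufficient criteria for the Sawada--Kotera hierarchy ($L=\p^3+u\p$) and the Kaup--Kupershmidt hierarchy ($L=\p^3+4u\p+2u'$). The respective trial series are
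$$u=-\frac6{x^2}+a_0+a_1x+a_2x^2-\frac{a_0a_1}3x^3+\sum_{k\ge4}a_kx^k,\qquad u=-\frac3{4x^2}+\sum_{k\ge1}a_kx^k.$$

Treves also treated the modified KdV and sine-Gordon hierarchies, and proved the necessity of a similar criterion for the nonlinear Schr\"odinger hierarchy [3]. Dickey [4] proved the necessity of certain residue tests for the Boussinesq hierarchy and conjectured their sufficiency. His trial series differ from ours, and we claim nothing about that conjecture. We know of no published description of the range, even for KdV, and of no published criterion for the twisted or the non-simply-laced hierarchies.

Several ideas below are borrowed. Morosi and Pizzocchero [5] obtained the series (1.2) from regular series by a B\"acklund transformation and derived necessity from this. The maps $B_i$ are the reproduction procedure of Mukhin and Varchenko [10]. The description of first integrals by screening operators, and its analysis by the Bernstein--Gelfand--Gelfand (BGG) resolution modulo derivatives, are due to Feigin and Frenkel [7], [8]. The primitives of the $H_k$ appear as functions on a unipotent group in [9]. Our contribution is to identify the first two maps of the Feigin--Frenkel complex with residues (Lemmas 3 and 6) and to extract Theorems 1 and 2 from this.

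\bigskip
{\bf 2. Screening operators as residues.}

Let $e_i,f_i$ be the Chevalley generators of $\fg$, and let $\fn$ be the subalgebra generated by the $f_i$. Besides the description of $\cW$ recalled above, we use three known facts. The operators in [7] differ from ours only by the sign of $\phi$ and by nonzero factors.

(F1) ([7], Proposition 1 and Theorems 1, 2.) The $Q_i$ satisfy the Serre relations $(\ad Q_j)^{1-A_{ji}}Q_i=0$, $i\ne j$. Their common kernel in $\cA$ is $\C$. Modulo $\C+\p\cA$, the $H_k$ form a basis of the space of all $P\in\cA$ such that $Q_iP\in\p_i\cA$ for every $i$.

(F2) ([11], Chapter 14; see also [7], Section 4.) In the principal grading, the component of $\fn$ of depth $d\ge1$ has dimension $r$ plus the multiplicity of $d$ in $E$.

(F3) (The BGG resolution [12]; see also [7], Section 6.) For $w$ in the Weyl group put $\ga_w=\varrho-w\varrho$, where $\varrho(\al_i^\vee)=1$ for all $i$. The trivial $\fg$-module has a resolution whose $p$th term is the sum of the Verma modules $M(-\ga_w)$ over all $w$ of length $p$. With suitably normalized generators, its first two maps are given by the $f_i$ and by the Serre relations.

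{\bf Lemma 1.} {\it $B_i$ maps $\fh[[x]]$ onto $\cT_i$.}

{\it Proof.} Consider a series $\tilde\phi=-\al_i^\vee/x+\sum_{n\ge0}\tilde\phi_nx^n$. The normalized solution of $\tilde\rho'=\al_i(\tilde\phi)\tilde\rho$ is $\tilde\rho=x^{-2}+\al_i(\tilde\phi_0)x^{-1}+\dots$. So $\tilde\phi\in\cT_i$ if and only if $\res\tilde\rho=0$. If $\tilde\phi=B_i\phi$, then $\tilde\rho=h_i'/h_i^2$ is a derivative and has no residue.

Conversely, let $\res\tilde\rho=0$. Then $\tilde\rho=(-1/h)'$ for some $h=x+O(x^2)$. The series $\phi=\tilde\phi+\al_i^\vee h'/h$ is regular, and $\al_i(\phi)=h''/h'$. Hence $h=h_i$ and $\tilde\phi=B_i\phi$, q.e.d.

By (F1), $Q_iH_k=\p_iG_{ik}$ with $G_{ik}\in\cA$ of weight $k-1$. For $i\ne c$ we take $G_{ik}=0$. Adjoin variables $z_k$ of weight $k$ and set
$$\hA=\cA[z_k:k\in E],\qquad\p z_k=H_k,\qquad Q_iz_k=G_{ik}.$$
Then $\hW=\cW[z_k:k\in E]$ is the common kernel of the $Q_j$, $j\ne c$. Each $Q_i$ lowers the weight by one, so it is locally nilpotent. The derivations $\ep_k=\p/\p z_k$ commute with all $Q_i$ and all $\p_\be$.

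The derivation $[Q_i,\p]-\al_i(\phi)Q_i$ vanishes on the generators of $\hA$, so it is zero. Therefore
$$Q_i\p_\be=\p_{\be+\al_i}Q_i-\be(\al_i^\vee),\eqno(2.1)$$
$$Q_i^n\p_\be=\p_{\be+n\al_i}Q_i^n-n\big(\be(\al_i^\vee)+n-1\big)Q_i^{n-1}.\eqno(2.2)$$
More generally, let $U=Q_{i_1}\cdots Q_{i_n}$ and $\ga=\al_{i_1}+\dots+\al_{i_n}$, and let $U_s$ be $U$ with its $s$th letter omitted. Iterating (2.1) gives
$$U\p_\be=\p_{\be+\ga}U+U^\be,\qquad U^\be=-\sum_s(\be+\al_{i_{s+1}}+\dots+\al_{i_n})(\al_{i_s}^\vee)\,U_s.\eqno(2.3)$$
If we replace $Q_i$ by $f_i$, then $U\mapsto U^\be$ is the usual formula for the action of $\sum_ie_i$ on $U{\bf v}$, where ${\bf v}$ is a highest vector of weight $-\be$.

{\bf Lemma 2.} {\it If $\be\ne0$ on $\fh$, then $\p_\be$ is injective on $\hA$. The Serre relations hold on $\hA$, so that $f_i\mapsto Q_i$ makes $\hA$ an $\fn$-module.}

{\it Proof.} Let $\p_\be X=0$. The coefficients of the part of $X$ of top degree in the $z_k$ lie in $\cA$ and satisfy the same equation. Such a coefficient is constant, since otherwise $\p$ would raise its differential order. It is then zero, since $\be(\phi)\ne0$. Hence $X=0$.

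Let $U=(\ad Q_j)^mQ_i$ with $m=1-A_{ji}$, and let $\ga=\al_i+m\al_j$. The Serre element commutes with every $e_l$ already before the Serre relations are imposed ([11], \S3.3). Thus $U^0=0$ as a combination of words. By (2.3) and (F1), $\p_\ga Uz_k=UH_k=0$. Since $\ga(\al_j^\vee)=m+1\ne0$, we get $Uz_k=0$. So the derivation $U$ vanishes on all generators, q.e.d.

A {\it regular substitution} is a homomorphism of differential algebras $\sigma:\hA\to\C[[x]]$. It is given by a series $\phi\in\fh[[x]]$ and by arbitrary values $\sigma(z_k)|_{x=0}$. Only the zero element of $\hA$ vanishes at $x=0$ under all of them. Put $g=h_i'/h_i$ and
$$\sigma_i(X)=\sum_{n\ge0}\frac{g^n}{n!}\,\sigma(Q_i^nX).\eqno(2.4)$$
This is a ring homomorphism $\hA\to\C((x))$, because $Q_i$ is a locally nilpotent derivation. It commutes with $\p$. Indeed, $g'=\al_i(\phi)g-g^2$, and (2.2) with $\be=0$ shows that both $\sigma_i(\p X)$ and $\sigma_i(X)'$ equal
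$$\sum_n\frac{g^n}{n!}\Big(\sigma(Q_i^nX)'+n\,\al_i(\phi)\,\sigma(Q_i^nX)-n(n-1)\,\sigma(Q_i^{n-1}X)\Big).$$
Since $\sigma_i(\phi)=B_i\phi$, it follows that $\sigma_i(X)=X[B_i\phi]$ for $X\in\cA$, and that $\sigma_i(z_k)$ is a primitive of $H_k[B_i\phi]$.

{\bf Lemma 3.} {\it Let $\be(\al_i^\vee)=1-m$ with $m\ge1$, and put $\ga=\be+m\al_i$. For every $X\in\hA$ there is a unique $\Phi\in\ker Q_i$ such that $Q_i^mX-\Phi\in\p_\ga\hA$. For every regular substitution,
$$\res\tilde\rho_\be\,\sigma_i(X)=\frac1{m!}\,\sigma(\Phi)\big|_{x=0},\eqno(2.5)$$
where $\tilde\rho_\be=\rho_\be h_i^{m-1}$ is the series $\rho_\be$ belonging to $B_i\phi$. In particular, this residue vanishes for all $\sigma$ if and only if $Q_i^mX\in\p_\ga\hA$.}

{\it Proof.} Write $Q=Q_i$. We have $\ga(\al_i^\vee)=m+1$. If $Q^{n+1}Z=0$ with $n\ge1$, then (2.2) gives $Q^n\p_\ga QZ=-n(m+n)Q^nZ$. So $Z+\p_\ga QZ/(n(m+n))$ is annihilated by $Q^n$. By induction on $n$, $\hA=\ker Q+\p_\ga\hA$. Thus $Q^mX=\Phi+\p_\ga Y$ with $Q\Phi=0$.

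The operator $Q$ is surjective. Indeed, $Qt=1$ for $t=-\al_i(\phi)/2$, so $\sum_n(-1)^nt^{n+1}Q^n/(n+1)!$ is a right inverse. Choose $Y_1$ with $Q^mY_1=Y$ and put $X_1=X-\p_\be Y_1$. By (2.2), $Q^m\p_\be=\p_\ga Q^m$. Hence $Q^mX_1=\Phi$ and $Q^{m+1}X_1=0$.

Replacing $X$ by $X_1$ does not change the residue, because $\tilde\rho_\be\,\sigma_i(\p_\be Y_1)=(\tilde\rho_\be\,\sigma_i(Y_1))'$. By (2.4),
$$\tilde\rho_\be\,\sigma_i(X_1)=\sum_{n=0}^m\frac1{n!}\,\rho_\be\,\rho_i^n\,h_i^{m-1-n}\,\sigma(Q^nX_1).$$
Only the term $n=m$ can have a pole. This pole is simple, with the residue stated in (2.5). Formula (2.5) also shows that $\Phi$ is unique, q.e.d.

In the case $i=c$, $\be=0$, $m=1$ we denote $\Phi$ by $\Res X$. Thus $\Res X$ is the unique element of $\hA$ such that
$$Q_c\Res X=0,\qquad\Res X\equiv Q_cX\pmod{\p_c\hA}.\eqno(2.6)$$
By uniqueness, $\Res$ commutes with the $\ep_k$. By (2.5), $\Res P=(\res P)^\sharp$ for $P\in\cW$.

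\bigskip
{\bf 3. Necessity of the criteria.}

Constants and exact derivatives have zero residue. So do the $H_k$, by (2.6), since $Q_cH_k\in\p_c\cA$. This proves necessity in Theorem 2(a).

The residues of $xH_k$ and of $H_k\p^{-1}H_l$ are polynomials in the Laurent coefficients of the densities, so they belong to $\cC$. Integration by parts gives $\res xH_k=-\res\p^{-1}H_k$. Therefore (1.5) is equivalent to
$$F^\sharp=\Res X,\qquad X=P-\sum_k\la_kz_k+\sum_{k<l}\la_{kl}H_kz_l\in\hW.\eqno(3.1)$$

Suppose that (3.1) holds, so that $F^\sharp=Q_cX+\p_cY$ for some $Y$. Let $j\ne c$, $m=1-A_{jc}$ and $\ga=\al_c+m\al_j$. Since $Q_jX=0$, the Serre relation gives $Q_j^mQ_cX=0$. By (2.2),
$$Q_j^mF^\sharp=\p_\ga Q_j^mY.$$
Lemma 3 with $i=j$ and $\be=\al_c$, together with Lemma 1, now gives (1.6). This proves necessity in Theorem 2(b).

\bigskip
{\bf 4. Sufficiency. Beginning of the proof.}

{\bf Lemma 4.} {\it The common kernel of the $Q_i$ in $\hA$ is $\C$, and so is the kernel of $\p$. The map sending $X$ to the functional $U\mapsto$ (constant term of $UX$) is an isomorphism of $\hA$ onto the graded dual of the enveloping algebra ${\mathcal U}(\fn)$. It takes the action of $\fn$ to the transpose of right multiplication.}

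{\it Proof.} Suppose that all $Q_i$ annihilate an element of degree $d\ge1$ in the $z_k$. They then annihilate the coefficients of its top degree part, which are constants by (F1). Applying $d-1$ suitable operators $\ep_k$, we obtain an invariant $\sum\la_kz_k+X_0$ with $X_0\in\cA$ and some $\la_k\ne0$. Its derivative $\sum\la_kH_k+\p X_0$ is an invariant in $\cA$, hence a constant. This contradicts the independence of the $H_k$ in (F1). So every invariant lies in $\cA$ and is constant.

If $\p X=0$, then $\p_iQ_iX=0$ for all $i$. By Lemma 2, $X$ is an invariant, hence a constant.

Any nonzero homogeneous $X$ is taken by some word in the $Q_i$ to a nonzero invariant. Therefore the map in the lemma is injective. By (F2) and the Poincar\'e--Birkhoff--Witt theorem, both spaces have the Hilbert series
$$\prod_{d\ge1}(1-q^d)^{-r}\prod_{k\in E}(1-q^k)^{-1}.$$
So the map is bijective. The last assertion follows from its definition, q.e.d.

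A homomorphism of Verma modules is right multiplication by an element of ${\mathcal U}(\fn)$. Taking the graded dual of (F3) and using Lemma 4, we obtain an exact sequence
$$0\to\C\to K^0\xrightarrow{d}K^1\xrightarrow{d}K^2\xrightarrow{d}K^3,\qquad K^p=\bigoplus_{\ell(w)=p}\hA.\eqno(4.1)$$
On $K^0$ the differential is $dX=(Q_iX)_i$. For $Y=(Y_i)\in K^1$, the component of $dY$ at $w=s_js_i$ is
$$Q_j^mY_i+\sum_{l=1}^m(-1)^l\binom ml Q_j^{m-l}Q_iQ_j^{l-1}Y_j,\qquad m=1-A_{ji}.\eqno(4.2)$$
Here $\ga_w=\al_i+m\al_j$. If $A_{ji}=0$, the pairs $(i,j)$ and $(j,i)$ give the same $w$ and the same expression up to sign.

Let $\p$ act on the summand with index $w$ as $\p_{\ga_w}$. We need three properties of (4.1).

(P1) {\it $d$ commutes with $\p$.} Each component of $d$ is given by an element $U\in{\mathcal U}(\fn)$ such that $U{\bf v}$ is a singular vector of some $M(-\ga_w)$. Then $U^{\ga_w}=0$ in ${\mathcal U}(\fn)$, and (2.3) applies.

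(P2) {\it $\p$ is injective on $K^p$ for $p\ge1$.} If $w\ne1$, there is an $i$ with $w^{-1}\al_i<0$. Then $\ga_w(\al_i^\vee)\ge2$, and Lemma 2 applies.

(P3) {\it If (4.2) vanishes for all distinct $i,j\ne c$, there is an $X\in\hA$ with $Y_j=Q_jX$ for all $j\ne c$.} Let $\fn'$ be generated by the $f_j$, $j\ne c$. Its presentation by the Serre relations gives an exact sequence of free left modules
$$\textstyle\bigoplus{\mathcal U}(\fn')\to\bigoplus_{j\ne c}{\mathcal U}(\fn')\to{\mathcal U}(\fn').$$
Since ${\mathcal U}(\fn)$ is a free right ${\mathcal U}(\fn')$-module, the sequence stays exact after tensoring with it. Now take the graded dual and use Lemma 4.

{\bf Lemma 5.} {\it If $X\in\hW$ and $\Res X=0$, then $X\in\C+\p\hW$.}

{\it Proof.} By (2.6), $dX=\p Y$ for some $Y\in K^1$ with $Y_j=0$ for $j\ne c$. Then $\p\,dY=0$ by (P1), so $dY=0$ by (P2). Hence $Y=dG$, and $G\in\hW$ because $Q_jG=Y_j=0$ for $j\ne c$. Finally $d(X-\p G)=0$, so $X-\p G$ is constant, q.e.d.

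Now let $P\in\cW$ have zero residue on $\cT_c$. By Lemma 5, $P={\rm const}+\p G$ with $G\in\hW$. Since $\p\ep_kG=\ep_kP=0$, each $\ep_kG$ is a constant $\la_k$. Thus $G=\sum\la_kz_k+S$ with $S\in\cW$, and $P={\rm const}+\sum\la_kH_k+\p S$. Theorem 2(a) is proved.

\bigskip
{\bf 5. The proof continued.}

The test (1.6) controls only some of the components (4.2). The others are controlled by the fact that $F$ depends on $\phi$ only through $\cW$.

{\bf Lemma 6.} {\it Let $F\in\cC$, $j\ne c$ and $n=-A_{cj}$. Then $Q_cF^\sharp=0$ and $Q_c^nQ_jF^\sharp=0$.}

{\it Proof.} Take the generic series $\phi(x)=\sum_s\phi^{(s)}x^s/s!$, with coefficients in $\cA\otimes\fh$, and let the $Q_i$ act on its coefficients. The $s$th derivative of $\rho_i$ at $x=0$ is $\p_i^s(1)$. Hence
$$Q_i\phi(x)=-\al_i^\vee\rho_i,\qquad Q_i\rho_l=-A_{il}\,\rho_lh_i.$$
Put $h=h_c$ and $\tilde\phi=B_c\phi=\phi-\al_c^\vee h'/h$. Then $Q_ch=-2\int_0^xh'h=-h^2$. Therefore
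$$Q_c(1/h)=1,\qquad Q_c(h'/h)=-h',\qquad Q_c\tilde\phi=0.$$

Next put $M_l=\int_0^x\rho_jh^l$, so that $M_0=h_j$. Integration by parts gives $Q_jh=-A_{jc}(hM_0-M_1)$. Thus
$$Q_j\tilde\phi=-\al_j^\vee\rho_j+A_{jc}\,\al_c^\vee\,(M_0-M_1/h)'.$$
We have $Q_c(\rho_jh^l)=(n-l)\rho_jh^{l+1}$, and so $Q_cM_l=(n-l)M_{l+1}$. If $n\ge1$, then $Q_c^nM_1=0$ and
$$Q_c^n(M_0-M_1/h)=n!\,M_n-n\,(n-1)!\,M_n=0.$$
If $n=0$, then $A_{jc}=0$. In both cases
$$Q_c^nQ_j\tilde\phi=-n!\,\al_j^\vee\,\tilde\rho_j,\qquad\tilde\rho_j=\rho_jh^n,\qquad\tilde\rho_j'=\al_j(\tilde\phi)\tilde\rho_j.$$

The derivation $D=(\ad Q_c)^nQ_j$ coincides with $Q_c^nQ_j$ on $\ker Q_c$. Differentiating the last formula $s$ times in $x$ gives $D\tilde\phi^{(s)}=n!\,\tilde\rho_j\,(Q_j\phi^{(s)})[\tilde\phi]$. By the chain rule, for $P\in\cW$,
$$Q_c\big(P[\tilde\phi]\big)=0,\qquad D\big(P[\tilde\phi]\big)=n!\,\tilde\rho_j\,(Q_jP)[\tilde\phi]=0.$$
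The Laurent coefficients of these $P[\tilde\phi]$ generate the algebra of all $F^\sharp$. Hence the derivations $Q_c$ and $D$ annihilate this algebra, q.e.d.

Let $F\in\cC$ satisfy (1.6). Define $Y\in K^1$ by $Y_c=F^\sharp$ and $Y_j=0$ for $j\ne c$. The components (4.2) of $dY$ are of three kinds.

1) If $i,j\ne c$, the component is zero.

2) If $j=c$, it equals $-mQ_c^{m-1}Q_iF^\sharp$, because $Q_cF^\sharp=0$. This is zero by Lemma 6.

3) If $i=c$, it equals $Q_j^mF^\sharp$. When $A_{jc}=0$, this is zero by Lemma 6. Otherwise it lies in $\p_{\al_c+m\al_j}\hA$, by (1.6) and Lemma 3.

Thus $dY=\p Z$ for some $Z\in K^2$ whose components of the first kind vanish. By (P1) and (P2), $dZ=0$. So $Z=dV$ for some $V\in K^1$. By (P3), we can subtract an element of $dK^0$ from $V$ so that $V_j=0$ for all $j\ne c$.

Now $d(Y-\p V)=0$, and therefore $Y-\p V=dX$ for some $X\in\hA$. In components, $Q_jX=0$ for $j\ne c$, and $Q_cX=F^\sharp-\p_cV_c$. Since $Q_cF^\sharp=0$, formula (2.6) gives
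$$X\in\hW,\qquad\Res X=F^\sharp.\eqno(5.1)$$

\bigskip
{\bf 6. End of the proof.}

It remains to bring $X$ to the form (3.1). The polynomial $F^\sharp$ does not contain the $z_k$, so $\Res\ep_kX=\ep_kF^\sharp=0$. By Lemma 5,
$$\ep_kX=-\la_k+\p G_k,\qquad\la_k\in\C,\quad G_k\in\hW.$$
We take $\la_k=0$ and $G_k=0$ whenever $z_k$ does not occur in $X$. Since $\p(\ep_kG_l-\ep_lG_k)=0$, the expressions $\la_{kl}=\ep_kG_l-\ep_lG_k$ are constants. Only finitely many of them are nonzero. Put
$$X_1=X+\sum_k\la_kz_k-\sum_{k<l}\la_{kl}H_kz_l,\qquad\bar G_l=G_l-\sum_{k<l}\la_{kl}z_k.$$
Then $\ep_lX_1=\p\bar G_l$ and $\ep_k\bar G_l=\ep_l\bar G_k$. By the Poincar\'e lemma for polynomials in the $z_k$ with coefficients in $\cW$, there is a $G\in\hW$ with $\ep_lG=\bar G_l$ for all $l$. Hence $P=X_1-\p G$ contains no $z_l$, that is, $P\in\cW$. Since $\Res\p G=0$, (5.1) becomes (3.1). This proves (1.5).

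For uniqueness, suppose that the element $X$ in (3.1) has $\Res X=0$. By Lemma 5, $X={\rm const}+\p G$. Applying $\ep_l$ gives
$$-\la_l+\sum_{k<l}\la_{kl}H_k=\p\ep_lG.$$
Comparing the terms of weight zero, we find $\la_l=0$. Then $\ep_lG=\sum_{k<l}\la_{kl}z_k+{\rm const}$ by Lemma 4. For $k<l$ it follows that $\la_{kl}=\ep_k\ep_lG=\ep_l\ep_kG=0$. Theorem 2 is proved.

\bigskip
{\bf 7. The KdV hierarchy. Proof of Theorem 1.}

Let $\fg=A_1^{(1)}$. As in the examples of Section 1, $u=-v'-v^2$ with $v=-\al_j(\phi)/2=\al_c(\phi)/2$, and $\cC=\C[a_0,a_2,a_3,\dots]$. We take $H_k=\chi_k$, $k$ odd.

Write $\rho_c=\psi^2$ with $\psi'=v\psi$, so that $u=-\psi''/\psi$. The map $B_c$ replaces $v$ by $v-g$, where $g=h_c'/h_c$ and $g'=2vg-g^2$. So it replaces $u$ by $u+2(\log h_c)''$. Consequently the coefficients $a_n(x)$ in (1.3) are the differential polynomials $a_n^\sharp$. On $\cT_j$ we have $v=1/x+O(x)$, and $\psi$ runs over all series $x+O(x^3)$. Thus (1.6) is test (i), and this test is necessary by Theorem 2(b).

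Test (ii) is also necessary. For $u=a-2\wp$, the function $P[u]$ is elliptic, with at most one pole in a period parallelogram, so its residue is zero. This extends to degenerate $\wp$, because the residue is a polynomial in $a,g_2,g_3$.

Now let $F$ pass both tests. By Theorem 2(b) it has the form (1.5), and we must show that all $\la_k$ and $\la_{kl}$ vanish. For $u=a-2\wp(x)$ the solution of (1.1) is Hermite's:
$$\chi=\zeta(x-s)-\zeta(x)+\zeta(s),\qquad\wp(s)=\kappa^2-a,\qquad s=\kappa^{-1}+\dots.$$
Indeed, $\chi'=\wp(x)-\wp(x-s)$, and $\chi^2=\wp(x-s)+\wp(x)+\wp(s)$ by the addition theorem. Expanding in powers of $s$, we get
$$H_k=\mu_k+\nu_k\wp(x)+E_k'(x),\qquad\text{where}\quad\zeta(s)=\kappa+\sum_k\mu_k\kappa^{-k},\quad s=\sum_k\nu_k\kappa^{-k}.$$
Here $E_k$ is elliptic and has poles only at the lattice points.

A primitive of $H_l$ is $\mu_lx-\nu_l\zeta(x)+E_l$. The terms containing $E_k$ or $E_l$ contribute nothing to the residues in (1.5): after integration by parts, if needed, they are elliptic functions with a single pole. Also $\res\wp\zeta=-\res\zeta'\zeta=0$. Therefore
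$$\res xH_k=\nu_k,\qquad\res H_k\p^{-1}H_l=\mu_l\nu_k-\mu_k\nu_l.\eqno(7.1)$$

Write $\wp'(s)^2=4\prod_{i=1}^3(\kappa^2-t_i)$. As $a,g_2,g_3$ vary, $t_1,t_2,t_3$ take arbitrary values. Define homogeneous polynomials $b_n(t_1,t_2,t_3)$ of degree $n$ by
$$\prod_{i=1}^3(1-t_iq)^{-1/2}=\sum_{n\ge0}b_nq^n.$$
Then $ds/d\kappa=-\sum_nb_n\kappa^{-2n-2}$ and $d\zeta(s)/d\kappa=-(\kappa^2-a)\,ds/d\kappa$. Hence
$$\nu_{2n+1}=\frac{b_n}{2n+1},\qquad\mu_{2n+1}=-\frac{b_{n+1}-ab_n}{2n+1}.$$
Substitute this into (7.1) and (1.5). The term $P$ contributes nothing. The part of degree $N$ of test (ii) reads
$$\frac{\la_{2N+1}}{2N+1}\,b_N+\sum_{\substack{m<n\\ m+n+1=N}}\frac{\la_{2m+1,2n+1}}{(2m+1)(2n+1)}\,(b_{m+1}b_n-b_mb_{n+1})=0.\eqno(7.2)$$

Put $p_i=b_ib_{N-i}$ for $0\le i\le N/2$. The polynomials appearing in (7.2) are $p_0$ and the differences $p_{m+1}-p_m$. So it is enough to prove that the $p_i$ are linearly independent.

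Specialize to $t_3=0$, $t_1t_2=1$, $t_1+t_2=2t$. Then $b_n$ becomes the Legendre polynomial of degree $n$ in $t$. For $0\le i\le j\le N/2$, the integral
$$\int_{-1}^1p_i\,b_{N-2j}\,dt=\int_{-1}^1b_{N-i}\cdot(b_ib_{N-2j})\,dt$$
vanishes if $j>i$, since $b_ib_{N-2j}$ then has degree less than $N-i$. It is nonzero if $j=i$, since this degree is then exactly $N-i$. The matrix of these integrals is triangular with nonzero diagonal, so the $p_i$ are independent.

Thus all the constants in (1.5) vanish, and $F=\res P$. Theorem 1 is proved.

{\it Remark.} Neither test in Theorem 1 can be omitted. The polynomial $F=1$ passes (i) and fails (ii). For the other direction, give $a_n$ the weight $n+2$. The four monomials of weight 9, namely $a_7$, $a_0a_5$, $a_2a_3$ and $a_0^2a_3$, all pass (ii), because $\wp$ is even. Residues of weight 9 come from densities of weight 10. Modulo derivatives, these are spanned by $u^5$, $u^2(u')^2$, $u(u'')^2$ and $(u''')^2$, and one combination of them is $H_9$. So the residues fill only three of the four dimensions.

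\bigskip
{\bf References.}

[1] F. Treves, An algebraic characterization of the Korteweg--de Vries hierarchy, Duke Math. J. 108, 251--294, 2001.

[2] L. A. Dickey, On Treves' algebraic characterization of the KdV hierarchy, arXiv:nlin/0304013, 2003; Proof of the Treves theorem on the KdV hierarchy, Ann. Inst. Fourier 55, 2015--2023, 2005.

[3] F. Treves, On the characterization of the nonlinear Schr\"odinger hierarchy, Selecta Math. 9, 601--656, 2003; Vanishing residue characterization of the sine-Gordon hierarchy, Ark. Mat. 42, 173--203, 2004.

[4] L. A. Dickey, On a generalization of the Treves criterion for the first integrals of the KdV hierarchy to higher GD hierarchies, Lett. Math. Phys. 65, 187--197, 2003; On the Treves criterion for the Boussinesq and other GD hierarchies, arXiv:nlin/0407016, 2004.

[5] C. Morosi and L. Pizzocchero, On a theorem by Treves, arXiv:nlin/0405007, 2004.

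[6] V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30, 1975--2036, 1985.

[7] B. Feigin and E. Frenkel, Kac--Moody groups and integrability of soliton equations, Invent. Math. 120, 379--408, 1995; arXiv:hep-th/9311171.

[8] B. Feigin and E. Frenkel, Integrals of motion and quantum groups, Lecture Notes in Math. 1620, 349--418, Springer, 1996; arXiv:hep-th/9310022.

[9] B. Enriquez and E. Frenkel, Equivalence of two approaches to integrable hierarchies of KdV type, Commun. Math. Phys. 185, 211--230, 1997; arXiv:q-alg/9606004.

[10] E. Mukhin and A. Varchenko, Miura opers and critical points of master functions, Cent. Eur. J. Math. 3, 155--182, 2005.

[11] V. G. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.

[12] A. Rocha-Caridi and N. R. Wallach, Projective modules over graded Lie algebras I, Math. Z. 180, 151--177, 1982.

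\end{document}
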